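# Quasi-periodic solutions of the forced Kirchhoff equation on arbitrary compact manifolds and bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct small quasi-periodic solutions of the forced Kirchhoff equation on every compact Riemannian manifold and every bounded domain, with any number of frequencies. The only spectral assumption is a polynomial Weyl bound, and we show that it cannot be weakened to any superpolynomial bound. The forcing frequency ranges over an arbitrary Diophantine ray. For forcing of size $\delta$, the excluded parameters have measure $O(\delta^{2/3})$. The solutions are linearly stable in $H^{1/2}\times H^{-1/2}$, and they are smooth if the forcing is smooth.

## 1. Introduction

### 1.1. Known results

The forced Kirchhoff equation is
$$u_{tt}-\Big(1+\int|\nabla u|^2dx\Big)\Delta u=\delta f(\omega t,x),\qquad \omega\in\mathbb R^\nu .$$

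Baldi [B] constructed periodic solutions ($\nu=1$) on tori and smooth bounded domains. Montalto [M1] constructed linearly stable quasi-periodic solutions on the circle.

For $\nu\ge2$ in higher dimension, the best result I know is that of Corsi and Montalto [CM, Theorem 1.1]. They work on the standard torus $\mathbb T^d$, with $\omega=\lambda\bar\omega$ and $\lambda\in[1/2,3/2]$. They assume that $\bar\omega$ is Diophantine and also that
$$\Big|\sum_{i\le j}p_{ij}\bar\omega_i\bar\omega_j\Big|\ge\gamma_0|p|^{-\nu(\nu+1)}\quad\text{for all integer vectors }p\ne0. \tag{Q}$$
They obtain solutions of finite Sobolev regularity outside a set of $\lambda$ whose measure is bounded by a small power of $\delta$.

For stability, [CM] refers to the reducibility theorem of [M2]. That theorem holds on a large-measure subset of $\mathbb R^\nu$, which need not meet a prescribed ray.

Later KAM results, which also excite internal frequencies, concern the unforced equation on tori [CG] or the forced equation in one dimension; see [CGZ] and its references. Related semilinear results on tori and homogeneous spaces [BB, BCP, BM] use the explicit structure of the spectrum.

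### 1.2. Results

Let $A\ge0$ be a self-adjoint operator with compact resolvent on a real Hilbert space $\mathcal H$. Let $\mu_1^2\le\mu_2^2\le\cdots$ be its positive eigenvalues, counted with multiplicity. Assume that for some integer $d\ge1$
$$C_0^{-1}j^{1/d}\le\mu_j\le C_0j^{d}\qquad(j\ge1). \tag{W}$$

By Weyl's law, (W) holds for $-\Delta$ on any compact manifold, either closed or with smooth boundary and Dirichlet or Neumann conditions. By comparison with cubes, it holds for the Dirichlet Laplacian on any nonempty bounded open set.

Let $m$ be real and smooth near $0$, with $m(0)=1$. Let $\bar\omega\in\mathbb R^\nu$ satisfy, for some $\gamma_0,\tau_0>0$,
$$|\bar\omega\cdot\ell|\ge\gamma_0|\ell|^{-\tau_0}\qquad(\ell\in\mathbb Z^\nu\setminus\{0\}). \tag{D}$$
We look for $u:\mathbb T^\nu\to\mathcal H$ solving
$$(\lambda\bar\omega\cdot\partial_\varphi)^2u+m(\|A^{1/2}u\|^2)Au=\delta f. \tag{1}$$
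A solution is *classical* if it belongs to $C^2(\mathbb T^\nu;\mathcal H)\cap C(\mathbb T^\nu;\operatorname{dom}A)$. Put
$$\|u\|_{\mathbf H^s}^2=\sum_\ell\|(1+|\ell|^2+A)^{s/2}\hat u(\ell)\|^2,\qquad \mathbf H^\infty=\bigcap_s\mathbf H^s .$$
On a closed manifold these are the usual Sobolev spaces in $(\varphi,x)$. When there is a boundary they include compatibility conditions, as in [B].

**Theorem 1.** Assume (W) and (D), and fix an integer $s_*\ge2$. There are $q,\varepsilon_0,C>0$ with the following property. Let
$$\|f\|_{\mathbf H^q}\le1,\qquad \hat f(0)\perp\ker A,\qquad 0<\gamma\le1,\qquad0<\delta\le\varepsilon_0\gamma^{3/2}.$$
Then there is a compact set $\Lambda_\infty\subset[1/2,3/2]$ of measure at least $1-C\gamma$ such that the following hold for $\lambda\in\Lambda_\infty$.

1. Equation (1) has a classical solution $u$, Lipschitz in $\lambda$, with $\|u\|_{\mathbf H^{s_*}}\le C\delta/\gamma$.
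2. If $f\in\mathbf H^\infty$, then $u\in\mathbf H^\infty$.
3. Let $h(t)\perp\ker A$ solve the equation linearized at $u(\varphi_0+\lambda\bar\omega t)$, and set
$$\mathcal N_r(t)=\|A^{r/2+1/4}h(t)\|+\|A^{r/2-1/4}\dot h(t)\|.$$
Then $\mathcal N_0(t)\le C\mathcal N_0(0)$ for all $t\in\mathbb R$. If $f\in\mathbf H^\infty$, then also $\mathcal N_r(t)\le C_{r,\eta,f}(1+|t|)^\eta\mathcal N_r(0)$ for all $r,\eta>0$.

Taking $\gamma=(\delta/\varepsilon_0)^{2/3}$, the excluded set has measure $O(\delta^{2/3})$.

Theorem 1 contains [CM, Theorem 1.1]. The main novelty is that **the geometry is arbitrary**: nothing is assumed about spectral gaps, multiplicities or eigenfunctions.

The theorem also improves [CM] on $\mathbb T^d$ itself. It removes (Q), which fails for instance for $\bar\omega=(1,\sqrt2)$ and for the golden mean. It allows general $m$, and it gives the measure bound $O(\delta^{2/3})$, smoothness, and stability along the ray. We do not claim reducibility, or uniform bounds on $\mathcal N_r$ for $r>0$.

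The polynomial bound on the counting function cannot be relaxed.

**Theorem 2.** Let $\Phi\ge1$ be nondecreasing, with $\Phi(R)/R^k\to\infty$ for every $k$. Let $\nu=1$, $\bar\omega=1$ and $m(a)=1+a$. There are an operator $A>0$ with $\#\{j:\mu_j\le R\}\le\Phi(R)$ for all large $R$, and an $f\in\mathbf H^\infty$, such that (1) has no classical solution for any $\lambda>0$ and $\delta\neq0$.

### 1.3. Method

We place the $j$-th mode at the artificial position $j^{d+1}\in\mathbb Z$. The Kirchhoff nonlinearity couples distinct modes only through a smoothing operator, so this relabelling costs only regularity. In return, a chain with short steps meets few modes. Combined with a count based on spectral measures, this gives a resolvent estimate that needs no exclusion of parameters (Section 2).

That estimate applies to first-order self-adjoint operators. To reach this form, we solve (1) together with a Riccati equation that makes the linearized flow unitary. No condition on the differences $\mu_j-\mu_k$ arises.

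Several ingredients are borrowed.

- The elimination of regular sites and the eigenvalue monotonicity argument follow Bourgain [Bo2] and Berti–Bolle [BB].
- The reparametrization of time is that of [BBM, CM].
- Approximate inverses in Newton's method go back to Zehnder [Z].
- For angle-dependent normal forms, and stability without second Melnikov conditions, compare [Bo1, HSSY].

From now on $s$ denotes a nonnegative integer, $|n|$ is the maximum norm, and $\langle n\rangle=\max(1,|n|)$.

## 2. A resolvent estimate

Set $p=d+1$ and $b=\nu+2$. We will use
$$|j^p-k^p|\ge\max(j,k)^{d}\qquad(j\ne k). \tag{2}$$
Define
$$\mathcal J_1=\{(j^p,0):j\ge1\},\qquad\mathcal J_2=\{(j^p,k^p):j,k\ge1\},\qquad\mathbb X_r=\mathbb Z^\nu\times\mathcal J_r\subset\mathbb Z^b .$$
For a matrix $B$ indexed by subsets of $\mathbb X_r$, let $\|B\|$ be its $\ell^2$ operator norm, and put
$$|B|_s=\sum_{n\in\mathbb Z^b}\langle n\rangle^s\sup_{x-y=n}|B_{xy}|.$$
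Then $|B_{xy}|\le\|B\|\le|B|_0$, and $|\cdot|_0$ is submultiplicative. Since $\langle n_1+\dots+n_k\rangle\le k\max\langle n_i\rangle$,
$$|B_1\cdots B_k|_s\le k^s\sum_i|B_i|_s\prod_{i'\ne i}|B_{i'}|_0. \tag{3}$$
Summing the Neumann series gives
$$|B|_0\le\tfrac12\quad\Longrightarrow\quad|(1+B)^{-1}|_0\le2,\qquad|(1+B)^{-1}|_s\le C_s(1+|B|_s). \tag{4}$$

**Proposition 3.** Given $\theta,\gamma_1>0$, there are $s_1,\varepsilon_1,\beta>0$ with the following property. On $\ell^2(\mathbb X_r)$, $r=1,2$, let
$$K=\operatorname{diag}(\Omega\cdot\ell+E_{\mathbf j})+\mathcal V,\qquad(\ell,\mathbf j)\in\mathbb Z^\nu\times\mathcal J_r.$$
Assume that $|\Omega\cdot\ell|\ge\gamma_1|\ell|^{-\tau_0}$ for $\ell\neq0$, and let the $E_{\mathbf j}$ be arbitrary real numbers. Assume that $\mathcal V$ is Hermitian, commutes with translations in $\ell$, and satisfies $|\mathcal V|_{s_1}\le\varepsilon_1$. Then for all $s$ and all $z$ with $0<|\operatorname{Im}z|\le1$,
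$$|(K-z)^{-1}|_s\le C_s|\operatorname{Im}z|^{-\beta-\theta s}(1+|\mathcal V|_s).$$
The constants do not depend on $\Omega$, $E_{\mathbf j}$ or $\mathcal V$.

*Proof.* Absorbing $\operatorname{Re}z$ into $E_{\mathbf j}$ and taking adjoints, we may assume $z=i\eta$ with $\eta>0$. Put $B_\eta=\eta(K-i\eta)^{-1}$, so that $\|B_\eta\|\le1$. Fix integers
$$k_1=6b+7,\qquad\chi=k_1+1,\qquad a\ge\max(\chi/\theta,\;k_1\tau_0+1),$$
$$k_2=2a\chi+2bk_1+15b,\qquad s_1=k_2+1.$$

**Claim.** Let $N$ be large and $\eta=N^{-a}$, and suppose $|B_\eta|_{s_1}\le N^{s_1}$. Then for all $s$ and all $\eta'\in[\eta^\chi,\eta]$,
$$|B_{\eta'}|_s\le C_sN^{k_2}\big(N^{k_1s}+|B_\eta|_s\big). \tag{5}$$
The threshold for $N$ does not depend on $s$.

Write $B=B_\eta$ and $L=N^{k_1}$. The entries with $|x-y|>N^2$ contribute at most $N^{-s_1}$ to $|B|_0$. Hence $|B|_0\le(3N^2)^b+1\le N^{3b}$.

Call a site $x$ *singular* if $\|Be_x\|>N^{-3b}$, where $e_x$ is the coordinate vector. Let $\mathsf S$ be the set of singular sites and $\mathsf R$ its complement. Then
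$$|B_{\mathsf{RR}}|_0\le(3N^2)^bN^{-3b}+N^{-s_1}\le\tfrac12. \tag{6}$$

*Step 1: counting singular sites.* Translation by $\ell$ conjugates $K$ to $K+\Omega\cdot\ell$. If $\varrho_{\mathbf j}$ is the spectral probability measure of $K$ at $e_{0,\mathbf j}$, it follows that
$$\|Be_{\ell,\mathbf j}\|^2=\int\frac{\eta^2}{(t+\Omega\cdot\ell)^2+\eta^2}\,d\varrho_{\mathbf j}(t).$$
Let $\ell$ range over any cube of radius $L$. The numbers $\Omega\cdot\ell$ are then separated by at least $g=\gamma_1(2L)^{-\tau_0}$, and $g\ge\pi\eta$ for large $N$. The sum of the integrands over the cube is therefore at most
$$1+2\sum_{k\ge1}\frac{\eta^2}{(k-\frac12)^2g^2}\le2.$$
So for each $\mathbf j$, the cube contains at most $2N^{6b}$ values of $\ell$ with $(\ell,\mathbf j)$ singular.

*Step 2: clusters.* Join two singular sites if their distance is at most $N^2$, and call the connected components clusters. By (2), along a chain with steps at most $N^2$, each of the indices $j,k$ is either constant or stays in $[1,N^2]$. Thus a cluster involves at most $N^4$ values of $\mathbf j$.

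A cluster of diameter greater than $L$ would contain at least $L/N^2=N^{6b+5}$ sites within distance $L$ of one of its points. Step 1 allows only $2N^{6b+4}$. Hence every cluster has diameter at most $L$.

*Step 3: inversion.* Put
$$Q=(K-i\eta')(K-i\eta)^{-1}=1+i(1-\eta'/\eta)B.$$
Then $B_{\eta'}=(\eta'/\eta)Q^{-1}B$, and the spectral theorem gives $\|Q^{-1}\|\le\eta/\eta'\le N^{a\chi}$. By (4) and (6),
$$|Q_{\mathsf{RR}}^{-1}|_0\le2,\qquad|Q_{\mathsf{RR}}^{-1}|_s\le C_s(1+|B|_s).$$
The Schur complement $\Sigma=Q_{\mathsf{SS}}-Q_{\mathsf{SR}}Q_{\mathsf{RR}}^{-1}Q_{\mathsf{RS}}$ has inverse $(Q^{-1})_{\mathsf{SS}}$. Thus
$$\|\Sigma^{-1}\|\le N^{a\chi},\qquad|\Sigma|_s\le C_sN^{6b}(1+|B|_s).$$

Write $\Sigma=\Sigma_d+\Sigma_o$, where $\Sigma_d$ consists of the entries within clusters. Distinct clusters are more than $N^2$ apart, so
$$|\Sigma_o|_0\le N^{-2s_1}|\Sigma|_{s_1}\le CN^{6b-s_1}.$$
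Consequently $\Sigma_d$ is invertible and $\|\Sigma_d^{-1}\|\le2N^{a\chi}$. Its blocks have diameter at most $L$, so
$$|\Sigma_d^{-1}|_s\le\Gamma L^s,\qquad\Gamma=2(3L)^bN^{a\chi}.$$
Our choice of $s_1$ gives $\Gamma|\Sigma_o|_0\le1/2$. By (3) and (4),
$$|\Sigma^{-1}|_0\le2\Gamma,\qquad|\Sigma^{-1}|_s\le C_s\Gamma^2(L^s+|\Sigma|_s).$$
Finally,
$$Q^{-1}=Q_{\mathsf{RR}}^{-1}+(1_{\mathsf S}-Q_{\mathsf{RR}}^{-1}Q_{\mathsf{RS}})\,\Sigma^{-1}\,(1_{\mathsf S}-Q_{\mathsf{SR}}Q_{\mathsf{RR}}^{-1}).$$
So (3) gives $|Q^{-1}B|_s\le C_s\Gamma^2N^{15b}(L^s+|B|_s)$. This proves the Claim.

*Step 4: induction.* Fix $N_0$ large, and set $N_{n+1}=N_n^\chi$, $\eta_n=N_n^{-a}$ and $\varepsilon_1=\eta_0/2$. For $\eta\ge\eta_0$, expanding around the diagonal part of $K$ and using (4) gives
$$|B_\eta|_s\le C_s(1+|\mathcal V|_s/\eta_0),$$
with $C_s$ independent of $N_0$. This proves the proposition for $\eta\ge\eta_0$. It also gives the hypothesis of the Claim at $N_0$.

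Since $k_2+k_1s_1<\chi s_1$, inequality (5) with $s=s_1$ propagates the hypothesis to every $N_n$.

For arbitrary $s$, put $t_n=N_n^{-s-k_2}|B_{\eta_n}|_s$. Then (5) gives $t_{n+1}\le C_s(1+N_n^{-k_2}t_n)$, so $\sup_nt_n\le C_s'(1+|\mathcal V|_s)$. For $\eta\in[\eta_{n+1},\eta_n]$, one more use of (5) gives
$$|B_\eta|_s\le C_sN_{n+1}^{s+k_2}(1+|\mathcal V|_s).$$
Since $N_{n+1}=\eta_n^{-\chi/a}\le\eta^{-\theta}$, the proposition follows with $\beta=1+\theta k_2$. ∎

## 3. The extended equation

The component of (1) in $\ker A$ is linear and decoupled. By (D) and $\hat f(0)\perp\ker A$, it has a solution of size $O(\delta)$, with a loss of $2\tau_0$ derivatives. We therefore assume $\ker A=0$.

We work in an eigenbasis of $A$ and write
$$D=A^{1/2},\qquad\partial=\lambda\bar\omega\cdot\partial_\varphi,\qquad\{X,Y\}=XY+YX.$$
Constants below do not depend on $\gamma$, $\delta$, the parameter set $\Lambda$, the cutoff $M$, or the approximate solution $w$.

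### 3.1. Norms

For a matrix function $y(\varphi)=(y_{jk}(\varphi))_{j,k\ge0}$, define
$$\|y\|_s=\sum_{(\ell,n)\in\mathbb Z^{\nu+1}}\langle(\ell,n)\rangle^s\sup_{j^p-k^p=n}|\hat y_{jk}(\ell)|.$$
A *vector* is such a matrix supported on $j\ge1$, $k=0$. An *operator* is one supported on $j,k\ge1$. Their Fourier coefficients are functions on $\mathbb X_1$ and $\mathbb X_2$ respectively. Scalars are normed as multiples of the identity.

These norms satisfy (3), and they are invariant under transposition and complex conjugation. The norm $\|y\|_0$ dominates the $\ell^2$ operator norm of each $y(\varphi)$. By (W) and (2),
$$\|\partial y\|_s\le C\|y\|_{s+1},\qquad\|Dv\|_s\le C\|v\|_{s+1},\qquad\|[D,X]\|_s\le C\|X\|_{s+1} \tag{7}$$
for vectors $v$ and operators $X$. By (W) and Cauchy–Schwarz,
$$\|v\|_{\mathbf H^s}\le C_s\|v\|_s\le C_s'\|v\|_{\mathbf H^{dp(s+\nu+2)}}. \tag{8}$$
The map $(\ell,n_1,n_2)\mapsto(\ell,n_1-n_2)$ is additive. Hence, by the convolution inequality, every matrix $\mathcal B$ on $\mathbb X_r$ satisfies
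$$\|\mathcal By\|_s\le C_s(|\mathcal B|_0\|y\|_s+|\mathcal B|_s\|y\|_0). \tag{9}$$
Let $\Pi=\Pi_M$ keep the coefficients with $\langle(\ell,j^p-k^p)\rangle\le M$, and let $\Pi^\perp=1-\Pi$. Then
$$\|\Pi y\|_{s+k}\le M^k\|y\|_s,\qquad\|\Pi^\perp y\|_s\le M^{-k}\|y\|_{s+k}. \tag{10}$$

Our functions will depend on $\lambda$ in a compact set $\Lambda\subset[1/2,3/2]$. Unless $\lambda$ is explicitly fixed, $\|y\|_s$ now denotes
$$\sup_\lambda\|y(\lambda)\|_s+\gamma\sup_{\lambda\ne\lambda'}\frac{\|y(\lambda)-y(\lambda')\|_s}{|\lambda-\lambda'|}.$$
The inequalities (3), (7) and (10) remain valid for these norms.

### 3.2. Adding a Riccati equation

Put $u=\gamma^{1/2}v$ and $\varepsilon=\delta\gamma^{-3/2}$. For a small real vector $v$, define
$$a=\gamma\,v^TD^2v,\qquad c=\sqrt{m(a)},\qquad V=\frac{\gamma m'(a)}{c}(D^{3/2}v)(D^{3/2}v)^T,$$
$$H=cD+V,\qquad W=V+i\frac{\partial c}{2c}.$$
The unknown is $w=(v,X)$, where $X=X^T$ is a complex operator. We will solve $F(w)=(F_1,F_2)=0$, where
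$$F_1=\gamma^{-1}(\partial^2v+c^2D^2v)-\varepsilon f,$$
$$F_2=\gamma^{-1}\big(\partial X+i\{H,X\}-iW-iX\bar WX\big).$$
The equation $F_1=0$ is (1). The operator $F_2$ is symmetric.

Write $F=\gamma^{-1}L_0+N-(\varepsilon f,0)$, with
$$L_0w=\big(\partial^2v+D^2v,\ \partial X+i\{D,X\}\big),$$
$$N(w)=\gamma^{-1}\big((c^2-1)D^2v,\ i(c-1)\{D,X\}+i\{V,X\}-iW-iX\bar WX\big).$$
We measure $w$ in the graph norm
$$[w]_s=\|w\|_s+\gamma^{-1}\|L_0w\|_s.$$
The projection $\Pi$ commutes with $L_0$, so (10) holds for $[\cdot]_s$. It also preserves the reality of $v$ and the symmetry of $X$.

### 3.3. Conjugation identities

Let $E=(cD)^{1/2}$. The linearized Kirchhoff operator is
$$\mathcal L=\gamma F_1'(v)=\partial^2+c^2D^2+2EVE.$$
On complex vectors, define the real-linear maps
$$\mathcal Pz=\partial z+iHz+iW\bar z,\qquad\mathcal Cz=z+X\bar z,\qquad\mathcal Ig=E\operatorname{Im}g+\partial(E^{-1}\operatorname{Re}g).$$
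For small $X$, put $H_X=H-X\bar W$ and $S=(1-X\bar X)^{1/2}$. The operator $S$ is Hermitian, and $\mathcal C^{-1}g=S^{-2}(g-X\bar g)$.

Define Hermitian operators $Z$ and $U$ by
$$Z+iU=S^{-1}\big((\partial S)+ic[D,S]+i(V-X\bar W)S\big). \tag{11}$$
Finally, for vectors $\zeta$ and operators $Y$, set
$$\mathcal T_1\zeta=\partial\zeta+i(cD+U)\zeta,\qquad\mathcal T_2Y=\partial Y+i(cD+U)Y+iY(cD+U)^T.$$

**Lemma 4.** The following identities hold:
$$\mathcal L(E^{-1}\operatorname{Re}z)=\mathcal I\mathcal Pz, \tag{12}$$
$$\mathcal C\mathcal Pz=S(\mathcal T_1+Z)\zeta-\gamma F_2\bar z\qquad\text{if }\mathcal Cz=S\zeta, \tag{13}$$
$$\gamma\,\partial_XF_2[SYS^T]=S(\mathcal T_2Y+ZY+YZ^T)S^T, \tag{14}$$
$$Z=-\tfrac\gamma2S^{-1}(F_2\bar X+X\bar F_2)S^{-1}. \tag{15}$$

*Proof.* Write $z=Eh+iE^{-1}h_1$ with $h,h_1$ real. Since $\partial E=\frac{\partial c}{2c}E$,
$$\mathcal Pz=E(\partial h-h_1)+iE^{-1}(\partial h_1+c^2D^2h+2EVEh). \tag{16}$$
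Applying $\mathcal I$ gives (12).

Since $H$ is real, expansion gives
$$(\partial+iH_X)\mathcal Cz-\mathcal C\mathcal Pz=\gamma F_2\bar z.$$
Also $\gamma\partial_XF_2[Y]=\partial Y+iH_XY+iYH_X^T$. Definition (11) says that
$$(\partial S)+iH_XS=S(icD+iU+Z).$$
This relation and its transpose give (13) and (14).

The same relation gives $2SZS=\partial(S^2)+iH_XS^2-iS^2H_X^*$. On the other hand,
$$\gamma F_2\bar X=(\partial X)\bar X+iH_XX\bar X+iXH\bar X-iW\bar X.$$
Add this identity to its adjoint. The term $iXH\bar X$ cancels, and $W\bar X-X\bar W=H_X-H_X^*$. The sum is therefore $-2SZS$, which proves (15). ∎

### 3.4. Reparametrization of time and tame estimates

Let $c_0$ be the average of $c$ over $\mathbb T^\nu$. Define
$$\kappa=\lambda/c_0,\qquad\psi(\varphi)=\varphi+\bar\omega\,(\bar\omega\cdot\partial_\varphi)^{-1}(c/c_0-1),\qquad\Psi y=y\circ\psi.$$
The chain rule gives
$$\partial\,\Psi=c\,\Psi\,(\kappa\bar\omega\cdot\partial_\varphi). \tag{17}$$
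For small $w$, $\psi$ is a diffeomorphism, and we put $\widetilde U=\Psi^{-1}(U/c)$. This operator is Hermitian.

We use two classical estimates on $\mathbb T^\nu$; see [H, Part II, §2] and the appendix of [BBM]. If $G$ is smooth and $\|g\|_{C^0}$ is small, then
$$\|G(g)-G(0)\|_{C^s}\le C_s\|g\|_{C^s}.$$
If $\|\psi-\mathrm{id}\|_{C^2}$ is small, then $\psi$ is a diffeomorphism, and for $s\ge1$
$$\|\psi^{-1}-\mathrm{id}\|_{C^s}\le C_s\|\psi-\mathrm{id}\|_{C^s},$$
$$\|g\circ\psi^{\pm1}\|_{C^s}\le C_s\big(\|g\|_{C^s}+\|\psi-\mathrm{id}\|_{C^s}\|g\|_{C^1}\big).$$
By the mean value theorem, the corresponding estimates hold in the weighted Lipschitz norms, with a fixed loss of derivatives.

These estimates transfer to our spaces with a further fixed loss. Indeed, at fixed $\lambda$ the norm
$$\|y\|_s^*=\sup_{j,k}\big(\|y_{jk}\|_{C^s}+\langle j^p-k^p\rangle^s\|y_{jk}\|_{C^0}\big)$$
satisfies $\|y\|_s^*\le C_s\|y\|_s\le C_s'\|y\|^*_{s+\nu+2}$.

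Given an integer $\sigma_0$, write $y=\mathcal O(t)$ if $\|y\|_s\le C_st[w]_{s+\sigma_0}$ for all $s$. Call a real-linear map $T$ *tame* if, for all $s$,
$$\|Tg\|_s\le C_s(\|g\|_{s+\sigma_0}+[w]_{s+\sigma_0}\|g\|_{\sigma_0}).$$

**Lemma 5.** There are $\sigma_0$ and $\rho_0\in(0,1)$ such that the following hold whenever $[w]_{\sigma_0}\le\rho_0$.

(a) The quantities $c-1$, $V$, $W$, $U$, $\widetilde U$ are $\mathcal O(\gamma)$. Also $F(w)+(\varepsilon f,0)=\mathcal O(1)$.

(b) Multiplication by $c^{\pm1}$, $V$, $W$, $X$, $S^{\pm1}$, $F_2$ or their conjugates is tame. So are $\Psi^{\pm1}$, and the maps $E^{\pm1}$, $\mathcal I$, $\mathcal C^{\pm1}$, $\partial_vF_2$ on vectors. Moreover $N'(w)(h,Y)$ is a tame function of $(h,Y,\{D,Y\})$.

(c) $\|F'(w)\hat w\|_0\le C[\hat w]_{\sigma_0}$. If also $[w+\hat w]_{\sigma_0}\le\rho_0$, then
$$\|F(w+\hat w)-F(w)-F'(w)\hat w\|_0\le C[\hat w]_{\sigma_0}^2.$$

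*Proof.* We increase $\sigma_0$ finitely many times.

The scalar $a$ carries a factor $\gamma$. By (3), (7) and the composition estimate, $c-1$, $V$ and $W$ are $\mathcal O(\gamma)$. Their first and second derivatives with respect to $v$ carry the same factor. The definition of $[w]_s$ gives
$$J:=\partial X+i\{D,X\}=\mathcal O(\gamma).$$
Hence $\{D,X\}$, $DX$ and $XD$ are $\mathcal O(1)$.

Each term of $\gamma N$ contains one of the factors $c-1$, $V$, $W$, $\bar W$. The assertions about $F$, $N'$ and $\partial_vF_2$, and part (c), therefore follow from (3) and Taylor's formula, uniformly in $\gamma$. The binomial series and (3) give $S^{\pm1}-1=\mathcal O(1)$.

It remains to obtain the factor $\gamma$ in $U$. The derivation $\mathfrak d=\partial+i[D,\cdot]$ satisfies
$$\mathfrak d(X\bar X)=J\bar X+X\bar J=\mathcal O(\gamma).$$
Applying $\mathfrak d$ to the binomial series term by term and using (3), we get $\mathfrak dS=\mathcal O(\gamma)$. Hence
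$$(\partial S)+ic[D,S]=\mathfrak dS+i(c-1)[D,S]=\mathcal O(\gamma),$$
and (11) gives $U=\mathcal O(\gamma)$.

By (D), $\psi-\mathrm{id}=\mathcal O(\gamma)$. Thus $\Psi^{\pm1}$ are tame and $\widetilde U=\mathcal O(\gamma)$. The remaining assertions in (b) follow from (3) and (7). ∎

## 4. Approximate inversion of $\mathcal T_1$ and $\mathcal T_2$

Put $\tau=\nu+d+2$. Take $s_1,\varepsilon_1,\beta$ from Proposition 3 with $\theta=1/(10\tau)$ and $\gamma_1=\gamma_0/4$. Set $\sigma=\sigma_0+s_1+s_*$.

In this section and the next we assume
$$M\ge2,\qquad w=\Pi_Mw,\qquad[w]_\sigma\le\rho,\qquad\varepsilon\|f\|_0\le1, \tag{18}$$
where $\rho\le\rho_0$ is a small constant.

Let $\Theta_s=M^{s/10}(1+[w]_s)$. Call a real-linear map $T$ *admissible* if there is an integer $\alpha$, independent of $s$, such that
$$\|Tg\|_s\le C_sM^\alpha\big(\|g\|_{s+\alpha}+\Theta_s\|g\|_\alpha\big)\qquad\text{for all }s.$$
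By (10) and (18), $[w]_{s+k}\le M^k[w]_s$. Hence $\Theta_{s+k}\le M^{2k}\Theta_s$, and $\Theta_0\le2$. It follows that tame maps are admissible, and that sums and compositions of admissible maps are admissible.

The exponent $\alpha$ will be increased finitely many times.

**Lemma 6.** There is a compact set $\Lambda_+\subset\Lambda$ with $|\Lambda\setminus\Lambda_+|\le C\gamma/M$ on which, for $r=1,2$, there is an admissible map $\mathcal G_r$ satisfying
$$\gamma^{-1}\mathcal T_r\mathcal G_r=1+\mathcal E_r.$$
Here $\mathcal E_r=T\Pi^\perp T'$ with $T,T'$ admissible. The map $\mathcal G_2$ preserves symmetry.

*Proof.* By (17),
$$\gamma^{-1}\mathcal T_r=ic\,\Psi K_r\Psi^{-1},\qquad K_r=\gamma^{-1}\operatorname{diag}(\kappa\bar\omega\cdot\ell+\mu_j+\mu_k)+\mathcal V_r.$$
Here $\mu_0=0$, $\mathcal V_1\zeta=\gamma^{-1}\widetilde U\zeta$, and $\mathcal V_2Y=\gamma^{-1}(\widetilde UY+Y\widetilde U^T)$.

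As a matrix on $\mathbb X_r$, $\mathcal V_r$ is Hermitian and commutes with translations in $\ell$. By Lemma 5(a), $|\mathcal V_r|_s\le C_s[w]_{s+\sigma_0}$, also in the weighted Lipschitz norm. For small $\rho$ we have $1/4\le\kappa\le2$, and Proposition 3 applies to $K_r$ for every $\lambda\in\Lambda$.

We drop the index $r$, and let $K_M=\Pi K\Pi$ act on the range of $\Pi$.

*Step 1: blocks.* By (2), a site kept by $\Pi$ has either $j,k\le M$ or $j=k>M$. The matrix $\mathcal V$ changes only one of the indices $j,k$ at a time. Hence $K_M$ is a direct sum of finite Hermitian blocks. One block consists of the kept sites with $j,k\le M$. When $r=2$ there is one further block for each $j=k>M$.

Each block has dimension at most $(3M)^b$. On the range of $\Pi$ we have $\|g\|_{\ell^\infty}\le\|g\|_0\le(3M)^b\|g\|_{\ell^\infty}$ at fixed $\lambda$. Thus every matrix $\mathcal B$ with this block structure satisfies
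$$\|\mathcal Bg\|_0\le(3M)^{2b}\|\mathcal B\|\,\|g\|_0. \tag{19}$$

*Step 2: the parameter set.* Let $\Lambda_+$ be the set of $\lambda\in\Lambda$ for which all eigenvalues of $K_M$ have modulus at least $M^{-\tau}$, for both values of $r$. This set is compact.

By (W), the blocks with $j=k\ge CM^d$ are bounded below by $1$. So only $CM^{\nu+d+1}$ eigenvalues need to be considered. We have
$$\gamma\kappa^{-1}K_M=\operatorname{diag}\big(\bar\omega\cdot\ell+\kappa^{-1}(\mu_j+\mu_k)\big)+\gamma\kappa^{-1}\Pi\mathcal V\Pi .$$
By Lemma 5(a), both $c_0$ and the last term have Lipschitz constant at most $C\rho$ in $\lambda$. For $\lambda<\lambda'$ in $\Lambda$ and small $\rho$, it follows that
$$\kappa(\lambda)^{-1}-\kappa(\lambda')^{-1}\ge(\lambda'-\lambda)/3,$$
and hence
$$(\gamma\kappa^{-1}K_M)(\lambda)-(\gamma\kappa^{-1}K_M)(\lambda')\ge\mu_1(\lambda'-\lambda)/4.$$
By min–max, each ordered eigenvalue of each block obeys the same inequality. It can therefore lie in $[-4\gamma M^{-\tau},4\gamma M^{-\tau}]$ only on a set of diameter at most $C\gamma M^{-\tau}$. Summing over the eigenvalues gives $|\Lambda\setminus\Lambda_+|\le C\gamma/M$.

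*Step 3: high norms.* Fix $\lambda\in\Lambda_+$ and put $\eta=M^{-\tau}/2$. The resolvent $G_M(z)=(K_M-z)^{-1}$ is holomorphic near the disc $|z|\le\eta$, and has norm at most $2M^\tau$ on that disc. For nonreal $z$, let $G(z)=(K-z)^{-1}$. The identity $\Pi(K-z)G=\Pi$ gives
$$G_M\Pi=\Pi G+G_M\Pi\mathcal V\Pi^\perp G.$$
All matrices here have finite $|\cdot|_0$ norm, so this identity also holds on bounded sequences.

We estimate the last term by (9), (10) and (19). The factor $M^s$ lost on the range of $\Pi$ cancels the factor $M^{-s}$ gained from $\Pi^\perp$. Using Proposition 3, we obtain for nonreal $|z|\le\eta$
$$\begin{aligned}\|G_M(z)\Pi g\|_s&\le CM^{2b+\tau}\|G(z)g\|_s\\&\le C_sM^{2b+\tau}\Big(|\operatorname{Im}z|^{-\beta}\|g\|_s+|\operatorname{Im}z|^{-\beta-\theta s}(1+|\mathcal V|_s)\|g\|_0\Big).\end{aligned}$$

Choose an integer $n\ge\beta+\theta s$, and apply the maximum principle to $(1-z^2/\eta^2)^nG_M(z)\Pi g$. On the circle $|z|=\eta$ we have $|1-z^2/\eta^2|=2|\operatorname{Im}z|/\eta$, which cancels the singular factors. Evaluating at $z=0$ gives
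$$\|K_M^{-1}\Pi g\|_s\le C_sM^{2b+\tau+\tau\beta}\big(\|g\|_s+M^{s/10}(1+|\mathcal V|_s)\|g\|_0\big).$$
This is the admissibility bound at fixed $\lambda$.

For the Lipschitz part, use
$$K_M(\lambda)^{-1}-K_M(\lambda')^{-1}=K_M(\lambda)^{-1}\big(K_M(\lambda')-K_M(\lambda)\big)K_M(\lambda')^{-1}.$$
The terms $\mu_j+\mu_k$ cancel in the middle factor. After multiplication by $\gamma/|\lambda-\lambda'|$, that factor satisfies a tame bound. Hence $K_M^{-1}\Pi$ is admissible.

*Step 4: conclusion.* Set
$$\mathcal G_r=\Psi K_M^{-1}\Pi\Psi^{-1}(ic)^{-1}.$$
The stated identity then holds with
$$\mathcal E_r=ic\,\Psi\,\Pi^\perp(\mathcal VK_M^{-1}\Pi-1)\Psi^{-1}(ic)^{-1}.$$
When $r=2$, every factor commutes with transposition. ∎

## 5. The Newton step

**Proposition 7.** There is an integer $\alpha$ with the following property. Assume (18), and put
$$e=\|F(w)\|_0,\qquad B_s=[w]_s+\varepsilon\|f\|_s.$$
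Then there is $w_+=\Pi_Mw_+$, defined on $\Lambda_+$, such that for all $s$
$$[w_+-w]_\sigma\le CM^\alpha e,\qquad[w_+]_s\le C_sM^{\alpha+s/10}B_s. \tag{20}$$
If $[w_+]_\sigma\le\rho$, then also
$$\|F(w_+)\|_0\le CM^\alpha e^2+C_sM^{\alpha-9s/10}B_s. \tag{21}$$

*Proof.* Let $y=(y_1,y_2)=-\Pi F(w)$. By Lemma 5(a), $e\le C$ and $\|F(w)\|_s\le C_sM^\sigma B_s$. Hence, for each admissible $T$ and each fixed $k$, (10) gives
$$\|Ty\|_k\le CM^\alpha e,\qquad\|Ty\|_{s+k}\le C_sM^{\alpha+s/10}B_s, \tag{22}$$
with $\alpha$ independent of $s$.

*The correction.* Define successively
$$g_1=S^{-1}\mathcal C(iE^{-1}y_1),\qquad\zeta=\mathcal G_1g_1,\qquad z=\mathcal C^{-1}S\zeta,\qquad h=E^{-1}\operatorname{Re}z,$$
$$g_2=S^{-1}(y_2-\partial_vF_2[h])(S^T)^{-1},\qquad Y'=\mathcal G_2g_2,\qquad Y=SY'S^T.$$
Then $h$ is real and $Y$ is symmetric. Put $\hat w=(h,Y)$ and $R=F'(w)\hat w-y$.

Since $y_1$ is real, $\mathcal I(iE^{-1}y_1)=y_1$. So (12)–(14) and Lemma 6 give
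$$R_1=\mathcal I\mathcal C^{-1}\big(S\mathcal E_1g_1+\gamma^{-1}SZ\zeta-F_2\bar z\big),$$
$$R_2=S\big(\mathcal E_2g_2+\gamma^{-1}(ZY'+Y'Z^T)\big)S^T.$$
By (15) and Lemmas 5 and 6, both $\hat w$ and $R$ are admissible functions of $y$.

*The graph norm.* The second component of $F'(w)\hat w=y+R$ reads
$$ic\{D,Y\}=\gamma(y_2+R_2-\partial_vF_2[h])-\partial Y-i(V-X\bar W)Y-iY(V-X\bar W)^T.$$
Thus $\{D,Y\}$ is an admissible function of $y$. By Lemma 5(b), so is
$$\gamma^{-1}L_0\hat w=y+R-N'(w)\hat w.$$
Now (22) gives
$$[\hat w]_\sigma\le CM^\alpha e,\qquad[\hat w]_{s+\sigma}\le C_sM^{\alpha+s/10}B_s. \tag{23}$$
Hence $w_+=w+\Pi\hat w$ satisfies (20).

*The new error.* We have
$$F(w_+)=\Pi^\perp F(w)-F'(w)\Pi^\perp\hat w+R+\mathcal Q,$$
where $\|\mathcal Q\|_0\le C[\hat w]_\sigma^2$ by Lemma 5(c). By (10), (23) and Lemma 5(c), the first two terms and $\mathcal Q$ are bounded by the right side of (21).

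The terms of $R$ containing $\mathcal E_r$ have the form $T\Pi^\perp T'y$ with $T,T'$ admissible. By (10) and (22), they are bounded by $C_sM^{\alpha-9s/10}B_s$.

By (15), each remaining term of $R$ is an admissible map applied to a product of $F_2$ or $\bar F_2$ with an admissible function of $y$. For some fixed $k$, such a term is bounded by $CM^\alpha e\|F_2\|_k$. By (10) and Lemma 5(a),
$$\|F_2\|_k\le M^ke+C_sM^{k+\sigma-s}[w]_s.$$
Since $e\le C$, this proves (21) after a final increase of $\alpha$. ∎

## 6. Proof of Theorem 1

**Existence.** Let $k_0=2\alpha+3$. By (8), we can choose $q$ so large that $\|f\|_{5k_0}\le C$. We also take $q$ large enough for the component in $\ker A$.

Set $M_n=2^{(3/2)^n}$, $w_0=0$ and $\Lambda_0=[1/2,3/2]$. As long as $[w_n]_\sigma\le\rho$, define $w_{n+1}$ and $\Lambda_{n+1}$ by Proposition 7 with $M=M_n$. Let $e_n=\|F(w_n)\|_0$.

We have $\prod_{k<n}M_k\le M_n^2$ and $C_s^n\le C_s'M_n$. So iterating (20) gives
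$$[w_n]_s\le C_s\varepsilon M_n^{2\alpha+1+s/5}\|f\|_s.$$
Insert this into (21) with $s=5k$, where $k\ge k_0$. Since $3\alpha+1-7k/2\le-3k/2$, we obtain
$$e_{n+1}\le CM_n^\alpha e_n^2+C_k\varepsilon M_{n+1}^{-k}\|f\|_{5k}, \tag{24}$$
provided $[w_{n+1}]_\sigma\le\rho$.

Put $t_n=M_n^{k_0}e_n$. For a suitable constant $C'$ we have $t_0\le C'\varepsilon$, and (24) with $k=k_0$ gives $t_{n+1}\le Ct_n^2+C'\varepsilon$.

Suppose $t_i\le2C'\varepsilon$ for all $i\le n$. For small $\varepsilon_0$, (20) gives
$$[w_{n+1}]_\sigma\le C\varepsilon\sum_{i\ge0}M_i^{\alpha-k_0}\le\rho.$$
Thus (24) applies, and $t_{n+1}\le2C'\varepsilon$. By induction the construction continues for all $n$.

The compact set $\Lambda_\infty=\bigcap_n\Lambda_n$ has measure at least $1-C\gamma\sum_nM_n^{-1}$. On it, $w_n$ converges in $[\cdot]_\sigma$ to some $w=(v,X)$ with $[w]_\sigma\le C\varepsilon$. By Lemma 5(c), $F(w)=0$.

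Since $\sigma\ge s_*\ge2$, the function $u=\gamma^{1/2}v$ is a classical solution, Lipschitz in $\lambda$. By (8), $\|u\|_{\mathbf H^{s_*}}\le C\gamma^{1/2}\varepsilon=C\delta/\gamma$. This proves part 1.

**Smoothness.** Suppose $f\in\mathbf H^\infty$. For $k\ge k_0$ we have $M_n^{\alpha-2k}\le M_{n+1}^{-k-1}$. Hence, by (24) with $k+1$ in place of $k$, the bound $e_n=O(M_n^{-k})$ implies $e_n=O(M_n^{-k-1})$. So $e_n$ decays faster than every power of $M_n$.

By (10) and (20), $[w_{n+1}-w_n]_s\le CM_n^{s+\alpha}e_n$. Thus the same sequence converges in every norm $[\cdot]_s$, on the same set $\Lambda_\infty$. This proves part 2.

**Stability.** Evaluate all coefficients at $\varphi=\varphi_0+\lambda\bar\omega t$, so that $\partial=d/dt$. By (16), the linearized equation is equivalent to $\mathcal Pz=0$, where $z=Eh+iE^{-1}\dot h$.

Since $F_2=0$, (15) gives $Z=0$. By (13), the function $\zeta=S^{-1}\mathcal Cz$ solves
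$$\dot\zeta=-i(cD+U)\zeta,\qquad U=U^*. \tag{25}$$
The operators $X,S^{\pm1},V,W,U$ have finite $\|\cdot\|_1$ norm. They are therefore $C^1$ in $t$ and have bounded commutators with $D$. This justifies the calculation for $z(0)\in\operatorname{dom}D$, and general data follow by density.

The flow of (25) is unitary, and $\|\zeta(t)\|$ is uniformly comparable to $\mathcal N_0(t)$. This proves the first bound in part 3.

Now let $f\in\mathbf H^\infty$. By (2), the off-diagonal entries of $U$, $X$ and $S^{\pm1}$ are $O(\max(j,k)^{-s})$ for every $s$. So each of these operators is a bounded diagonal operator plus a map bounded from $\ell^2$ into every $\operatorname{dom}D^r$. In particular $\|D^r\zeta(t)\|$ is comparable to $\mathcal N_r(t)$.

The diagonal part of (25) has a unitary flow that commutes with $D$. Duhamel's formula gives, for every $r>0$,
$$\|D^r\zeta(t)\|\le\|D^r\zeta(0)\|+C_{r,f}|t|\,\|\zeta(0)\|.$$
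For $0<\eta<1$, interpolate the flow of (25) between $\ell^2$ and $\operatorname{dom}D^{r/\eta}$. Its norm on $\operatorname{dom}D^r$ is then at most $C_{r,\eta,f}(1+|t|)^\eta$. This proves part 3. ∎

## 7. Proof of Theorem 2

For $n\ge2$ put $Z_n=\Phi(\sqrt n)^{1/2}$. This sequence grows faster than every power of $n$.

The $n$-th family of frequencies $\mu_j$ consists of the points of $Z_n^{-1}\mathbb Z\cap[\sqrt n,n^2]$, each repeated $2n^2+1$ times. Let $A$ be the diagonal operator with eigenvalues $\mu_j^2$, taken over all families. Only families with $n\le R^2$ contain frequencies at most $R$. So for large $R$,
$$\#\{j:\mu_j\le R\}\le CR^{10}\Phi(R)^{1/2}\le\Phi(R).$$

On the $2n^2+1$ copies of each frequency of the $n$-th family, let the components of $f$ be $Z_n^{-3/4}\chi(\varphi)$. Here $\chi$ runs through the real orthonormal trigonometric basis of degree at most $n^2$. Then
$$\|f\|_{\mathbf H^s}^2\le C_s\sum_nn^{4s+4}Z_n^{-1/2}<\infty\qquad\text{for every }s.$$

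Suppose $u$ is a classical solution for some $\lambda>0$ and $\delta\ne0$. The function $g=1+\|A^{1/2}u\|^2$ is continuous and positive. Consider the periodic eigenvalue problem
$$-\lambda^2\phi_n''=\xi_n^2\,g\,\phi_n,\qquad\|\phi_n\|_{L^2}=1.$$
By min–max, $\xi_n$ is comparable to $n$ for large $n$. Hence $\|\phi_n'\|_{L^2}\le Cn$.

For large $n$, the projection of $\phi_n$ onto trigonometric polynomials of degree at most $n^2$ therefore has norm at least $1/2$. So some basis function $\chi$ satisfies $|\int\chi\phi_n|\ge1/(4n)$.

Choose $j$ in the $n$-th family with $|\mu_j-\xi_n|\le Z_n^{-1}$ and $f_j=Z_n^{-3/4}\chi$. Testing the $j$-th component of (1) against $\phi_n$ gives
$$(\mu_j^2-\xi_n^2)\int g\,u_j\phi_n=\delta Z_n^{-3/4}\int\chi\phi_n.$$
Therefore $\|u\|_{L^2}\ge C^{-1}|\delta|\,Z_n^{1/4}n^{-2}$ for all large $n$. The right side tends to infinity, which is a contradiction. ∎
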